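# Agmon estimates without loss for discrete Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kameoka proved a semiclassical Agmon estimate on $h\mathbb Z^d$, for general wells, with a weight within $\varepsilon$ of $(1-\varepsilon)d_E$, where $d_E$ is the Agmon–Finsler distance. Under weaker hypotheses we remove this exponential loss, and lose no power of $h$ either. In the forbidden region, normalized eigenfunctions satisfy locally $\|e^{d_E/h}u\|\le C$ and $|u(x)|\le Ch^{1/2}e^{-d_E(x)/h}$. The powers of $h$ are optimal. We also prove a version for $C^{1,1}$ potentials that is uniform in the mesh width, and show that it fails for $C^{1,\alpha}$ potentials with $\alpha<1$.

## 1. Introduction and results

For $h,\tau>0$ and real $V$, let
$$H_{h,\tau}u(x)=\frac{h^2}{\tau^2}\sum_{|y-x|=\tau}(u(x)-u(y))+V(x)u(x)\quad\text{on }\ell^2(\tau\mathbb Z^d),\qquad H_h=H_{h,h}.$$
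Norms use counting measure, and $\|u\|_X$ is the $\ell^2$ norm over the lattice points of $X$. For continuous $V$, put $\mathcal G_E=\{V\le E\}$ and
$$q(\xi)=\sum_{j=1}^d(2\cosh\xi_j-2),\qquad L(x,v)=\sup\Big\{\xi\cdot v:\ \frac{h^2}{\tau^2}\,q\Big(\frac{\tau\xi}{h}\Big)\le (V(x)-E)_+\Big\}.$$
Let $d_E(x)$ be the infimum of the $L$-lengths of curves from $\mathcal G_E$ to $x$. For $\tau=h$ this is the Agmon–Finsler distance of [KR1, K], and it does not depend on $h$.

### Previous results

Kameoka [K, Theorem 1] assumes that $V\in C_b^\infty$ and that $V-E$ has a positive lower bound outside each $\delta$-neighbourhood of $\mathcal G_E$. For each fixed $\varepsilon>0$ he proves
$$\|\chi e^{\rho/h}u\|\le C_\varepsilon\|\tilde\chi u\|+C_\varepsilon\|\chi e^{\rho/h}(H_h-z)u\|,\qquad |\rho-(1-\varepsilon)d_E|\le\varepsilon .$$
Here $z$ is bounded with $\operatorname{Re}z\le E+C_0h$, the cutoff $\chi$ removes the well, and $\tilde\chi$ is supported near its boundary. For eigenfunctions this gives $e^{d_E/h}u=O(e^{\varepsilon/h})$ locally. It is the best result I know for general wells.

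For a nondegenerate minimum and energies $O(h)$ above it, Klein and Rosenberger [KR1] lose only a power of $h$, as Helffer and Sjöstrand [HS] do in the continuum. In that situation they also obtain full WKB approximations where the distance is smooth [KR2]. They allow more general hopping terms than we do.

For a linear well on the continuous half-line, [GMR] proves an estimate with the exact Agmon weight and a loss of $h^{-1/3}$. Agmon estimates on general graphs, in other metrics, are in [KP, S]. The regime $\tau=h^\alpha$ was proposed in [K]. Its eigenvalues are studied in [KPV], which announces a sequel on Agmon estimates that I have not seen.

### New results

**Theorem 1.** Let $\tau=h$, $V\in C_b^{d+2}(\mathbb R^d)$ and $\mathcal G_E\neq\emptyset$. Suppose that for some $c_0,R>0$,
$$V(x)-E\ge c_0\quad\text{whenever }\operatorname{dist}(x,\mathcal G_E)\ge R.\tag{H}$$
Define
$$m=1\ \text{ on }\{d_E\le h\},\qquad m=(V-E)(1+d_E^{-2/3})\ \text{ on }\{d_E>h\}.$$
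For all $C_0\ge0$ and $\delta>0$ there are $K,C,h_0>0$ with the following property. Put $w=e^{d_E/h-Kd_E}$. If $h<h_0$, $\operatorname{Re}z\le E+C_0h\inf m$ and $u\in\ell^2(h\mathbb Z^d)$, then
$$\begin{aligned}\|m^{1/2}wu\|_{\{V>E\}}&+h^{-1/2}\sup_{t\ge0}\|(V-E)_+^{1/2}wu\|_{\{t\le d_E\le t+h\}}\\&\le C\|u\|_{\{|V-E|\le\delta\}}+Ch^{-1}\|m^{-1/2}w(H_h-z)u\|.\end{aligned}\tag{1}$$
The constants depend only on $d,c_0,R,C_0,\delta$ and a bound for $\|V-E\|_{C^{d+2}}$.

Kameoka's assumption implies (H). The well may be unbounded or degenerate, and $d_E$ need not be smooth. We record two special cases.

*Eigenfunctions.* Let $H_hu=Eu$ and $\|u\|=1$. On $X=\{V-E\ge c,\ d_E\le 1/c\}$, for any fixed $c>0$,
$$\|e^{d_E/h}u\|_X\le C,\qquad |u(x)|\le Ch^{1/2}e^{-d_E(x)/h}\quad(x\in X).\tag{2}$$
If $E_1<\liminf_{|x|\to\infty}V$, these bounds are uniform over all eigenvalues $E\le E_1$, because (H) holds uniformly.

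*Regular energies.* Suppose $|\nabla V|\ge c_1$ on $\{0\le V-E\le c_1\}$ for some $c_1>0$. Then $m\asymp1$ (see §5). So, for all $\operatorname{Re}z\le E+C_0h$,
$$\|wu\|_{\{V>E\}}\le C\|u\|_{\{|V-E|\le\delta\}}+Ch^{-1}\|w(H_h-z)u\|.$$

The next theorem needs less regularity, does not need (H), and has no factor $e^{-Kd_E}$. The price is a shift of the energy by $O(\tau^2)$.

**Theorem 2.** Suppose $|\nabla V|\le M_1$ and $\nabla V$ is $M_2$-Lipschitz. Put
$$\omega=\max(\tau M_1,\,h\sqrt{M_2}),\qquad E'=E+dM_2\tau^2/24,$$
and assume $0<\omega\le h^2/\tau^2$. Let $\Omega_t$ be the set of $x\in\tau\mathbb Z^d$ such that $d_{E'}\ge t$ on $x+[-\tau/2,\tau/2]^d$. If $u\in\ell^2$ and $H_{h,\tau}u=Eu$, then for every $t>0$
$$\sum_{x\in\Omega_t}(V(x)-E)|u(x)|^2\le C_d\,\omega\,e^{-2t/h}\|u\|^2,\tag{3}$$
where $C_d$ depends only on $d$.

For small $h$, this covers all $0<\tau\le h$, with $\omega=O(h)$.

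The method also improves the non-semiclassical bound $|u|\le C_\varepsilon e^{-(1-\varepsilon)\rho_E}$ of [K, Corollary 1], which is proved there under symbol estimates on $V$. Here $\rho_E(x)=\sup\{\xi\cdot x:q(\xi)\le|E|\}$.

**Theorem 3.** Let $V:\mathbb Z^d\to\mathbb R$ satisfy $\liminf_{|n|\to\infty}V(n)\ge0$, and put $V_*(s)=\sup\{V_-(n):\rho_E(n)\ge s\}$. If $u\in\ell^2$ and $H_{1,1}u=Eu$ with $E<0$, then
$$\|u\|_{\{\rho_E\ge t\}}\le C\exp\Big(-t+|E|^{-1}\int_0^tV_*(s)\,ds\Big)\qquad(t\ge0).$$
In particular, one may take $\varepsilon=0$ when $V_*$ is integrable.

Section 6 shows that the powers of $h$ in (1), and in (3) for $\tau=h$, are optimal. It also shows that the factor $\inf m$ in the condition on $z$ cannot be dropped, and that $C^{1,1}$ cannot be weakened to $C^{1,\alpha}$.

The proofs use Agmon's weighted energy method [A] with three further ingredients:

- an exact lattice inequality for cell averages of Lipschitz weights (§2);
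- a non-concentration estimate at a possibly degenerate turning surface (§3);
- a comparison of point values and cell averages of $V$ (§5).

### Notation

We work on $\mathbb Z^d$, with $H_0u(n)=\sum_{n'\sim n}(u(n)-u(n'))$ and $\mathcal E(u)=\langle H_0u,u\rangle$. Sums over $\{n,n'\}$ run over unoriented edges. Put
$$Q_n=n+[-\tfrac12,\tfrac12]^d,\qquad \overline F(n)=\int_{Q_n}F,\qquad \Gamma(a)(n)=\tfrac12\sum_{n'\sim n}(a(n)-a(n'))^2.$$
A star denotes complex conjugation. For bounded real $a$ and $P=H_0+U$ with $U$ real, expanding edge by edge gives
$$\operatorname{Re}\langle Pu,a^2u\rangle=\langle Pau,au\rangle-\sum_{\{n,n'\}}(a(n)-a(n'))^2\operatorname{Re}\big(u(n)u(n')^*\big).\tag{4}$$
Consequently
$$\mathcal E(au)\le\sum a^2|u||Pu|+\sum\big(|U|a^2+\Gamma(a)\big)|u|^2.\tag{5}$$
We have $q(\xi)\ge|\xi|^2$, and $q(s\xi)\le s^2q(\xi)\le sq(\xi)$ for $0\le s\le1$.

If $U(y)=(\tau/h)^2(V(\tau y)-E)$ and $D(y)=d_E(\tau y)/h$, then $D$ is locally Lipschitz, vanishes on $\{U\le0\}$, and satisfies
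$$q(\nabla D)\le U_+\quad\text{a.e.}\tag{6}$$
Indeed, at points of differentiability the triangle inequality gives $\nabla d_E(x)\cdot v\le L(x,v)$ for all $v$, and $L(x,\cdot)$ is a support function (compare [K, Lemma 3.2]).

## 2. An exact inequality for cell averages

The $2d$ differences of a Lipschitz function at a lattice point are not the components of a single gradient, so (6) cannot be applied to them. Averaging over cells removes this difficulty with no error term.

**Lemma 4.** Let $\phi:\mathbb R^d\to\mathbb R$ be bounded and locally Lipschitz. There are numbers $c_{nn'}\ge1$, for $n\sim n'$, with
$$\sum_{n'\sim n}(c_{nn'}-1)\le\overline{q(\nabla\phi)}(n),\tag{7}$$
such that for all $u\in\ell^2$, with $f=e^{\overline\phi}|u|$,
$$\operatorname{Re}\langle H_0u,e^{2\overline\phi}u\rangle+\sum_n\overline{q(\nabla\phi)}\,f^2\ \ge\ \mathcal T_\phi(f):=\sum_{\{n,n'\}}\big(\sqrt{c_{nn'}}f(n)-\sqrt{c_{n'n}}f(n')\big)^2.$$

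*Proof.* Set
$$\alpha_{n,n\pm e_j}=\int_{Q_0}(1\pm2s_j)\,\partial_j\phi(n+s)\,ds,\qquad c_{nn'}=\cosh\alpha_{nn'}.$$
The functions $1\pm2s_j$ are probability densities on $Q_0$ with sum $2$. Jensen's inequality therefore gives $c_{n,n+e_j}+c_{n,n-e_j}\le\int_{Q_n}2\cosh\partial_j\phi$. Summing over $j$ proves (7).

Let $n'=n+e_j$. By Fubini's theorem, $\overline\phi(n')-\overline\phi(n)$ is the integral of $\partial_j\phi(y)$ over $Q_n\cup Q_{n'}$ against the tent function $1-|y_j-n_j-\frac12|$. This integral equals $(\alpha_{nn'}+\alpha_{n'n})/2$. Since $\log\cosh$ is convex,
$$\cosh\big(\overline\phi(n')-\overline\phi(n)\big)\le\sqrt{c_{nn'}c_{n'n}}.$$
The edge $\{n,n'\}$ thus contributes to $\operatorname{Re}\langle H_0u,e^{2\overline\phi}u\rangle$ at least
$$\begin{aligned}&f(n)^2+f(n')^2-2\cosh\big(\overline\phi(n')-\overline\phi(n)\big)f(n)f(n')\\&\quad\ge\big(\sqrt{c_{nn'}}f(n)-\sqrt{c_{n'n}}f(n')\big)^2-(c_{nn'}-1)f(n)^2-(c_{n'n}-1)f(n')^2.\end{aligned}$$
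Sum over edges and use (7). ∎

**Proof of Theorem 3.** The function $\rho_E$ is a norm, and $q(\nabla\rho_E)\le|E|$ a.e. Let $b=\max_{Q_0}\rho_E$, and choose $s_0\ge b$ with $V_*(s_0-b)\le|E|/2$. Define $F=0$ on $[0,s_0]$ and $F'(s)=1-V_*(s-b)/|E|$ for $s>s_0$.

It suffices to treat $t>s_0+b$. Take $\phi=F(\min(\rho_E,t-b))$. Lemma 4 gives
$$\sum_n\big(V-E-\overline{q(\nabla\phi)}\big)e^{2\overline\phi}|u|^2\le0.$$
If $\rho_E(n)>s_0+b$, then for a.e. $y\in Q_n$
$$q(\nabla\phi(y))\le|E|-V_*(\rho_E(y)-b)\le V(n)-E,$$
so the $n$-th term is nonnegative. The finitely many other terms are bounded independently of $t$. If $\rho_E(n)\ge t$, then $\phi=F(t-b)$ on $Q_n$ and $V(n)-E\ge|E|/2$. Hence $\|u\|_{\{\rho_E\ge t\}}\le Ce^{-F(t-b)}$. Finally, $F(t-b)\ge t-|E|^{-1}\int_0^tV_*-C$. ∎

## 3. Non-concentration at the turning surface

In §3 and §4 we assume that $U:\mathbb R^d\to\mathbb R$ satisfies
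$$|\nabla U|\le\kappa,\qquad\operatorname{Lip}(\nabla U)\le\kappa^2,\qquad0<\kappa\le1.\tag{8}$$
The function $\lambda=(\kappa^3+|\nabla U|^2)^{1/3}$ is the local Airy energy scale.

**Lemma 5.** Let $P=H_0+U$ and $A\ge1$. If $u,Uu\in\ell^2$, then
$$\sum_{|U|\le A\lambda}\lambda|u|^2\le C_{A,d}\big(\kappa\|u\|^2+\kappa^{-1}\|Pu\|^2\big).$$

In the continuum, related positive commutator estimates at smooth nondegenerate turning points appear in [KTZ]. The decomposition by the size of $\nabla U$ below is in the spirit of [FP].

*Proof.* By truncation we may assume that $u$ has finite support.

**Step 1: decomposition.** Points with $\max_j|\partial_jU|<8\kappa^{3/2}$ have $\lambda\le C\kappa$ and contribute at most $C\kappa\|u\|^2$. Every other point of the sum lies in one of the sets
$$S=\{y:\ |U|\le A\lambda,\quad \nu\le\sigma\partial_jU=\max_i|\partial_iU|<2\nu\},$$
where $1\le j\le d$, $\sigma=\pm1$, and $\nu=2^k\kappa^{3/2}\le\kappa$ with $k\ge3$.

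Fix such a set, and put $r=\nu/\kappa^2$ and $\mu=\nu^{1/3}$. Then
$$r\ge8,\qquad r^{-2}\le\kappa\le\mu^2\le1,\qquad\mu^2\le\nu r=\kappa^2r^2,$$
and $\lambda\le C\mu^2$ on $S$. On the closed $r/2$-neighbourhood $S'$ of $S$, (8) gives
$$\nu/2\le\sigma\partial_jU\le5\nu/2,\qquad|\nabla U|\le C\nu,\qquad|U|\le C\kappa^2r^2.\tag{9}$$
By the first of these bounds, each point belongs to at most $3d$ of the sets $S'$. It therefore suffices to prove
$$\mu^2\|u\|_S^2\le CY^2,\qquad Y^2:=\kappa\|u\|_{S'}^2+\kappa^{-1}\|Pu\|_{S'}^2.\tag{10}$$

**Step 2: localization.** Choose a smooth $\psi$ with $0\le\psi\le1$, equal to $1$ on $S$, supported within distance $r/8$ of $S$, and with $|\nabla^k\psi|\le Cr^{-k}$ for $k=1,2$. Choose a $C/r$-Lipschitz $\tilde\psi$ with $0\le\tilde\psi\le1$, equal to $1$ within distance $r/4$ of $S$ and to $0$ beyond distance $3r/8$. Since
$$[H_0,\psi]u(n)=(H_0\psi)(n)u(n)+\sum_{n'\sim n}(\psi(n)-\psi(n'))(u(n')-u(n)),$$
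we have $\|[H_0,\psi]u\|^2\le Cr^{-4}\|u\|_{S'}^2+Cr^{-2}\mathcal E(\tilde\psi u)$. By (5) and (9),
$$\mathcal E(\tilde\psi u)\le\|u\|_{S'}\|Pu\|_{S'}+C(\kappa^2r^2+r^{-2})\|u\|_{S'}^2.$$
As $r^{-2}\le\kappa$, the function $v=\psi u$ satisfies
$$\kappa\|v\|^2+\kappa^{-1}\|Pv\|^2\le CY^2.\tag{11}$$

**Step 3: a positive commutator.** Define
$$\mathcal Av(n)=\sum_{k\ne0}\frac{e^{-\mu|k|}}{k}v(n-ke_j),\qquad\mathcal Kv(n)=\sum_{k\in\mathbb Z}e^{-\mu|k|}v(n-ke_j).$$
The Fourier multiplier of $\mathcal A$ has modulus $2|\arg(1-e^{-\mu+i\xi_j})|\le\pi$, and $\mathcal A$ commutes with $H_0$. Therefore
$$|\langle[U,\mathcal A]v,v\rangle|=|\langle[P,\mathcal A]v,v\rangle|\le2\pi\|v\|\|Pv\|\le CY^2.$$

Let $b=(\sigma\partial_jU)^{1/2}$ on $S'$. For distinct points $n$ and $n'=n-ke_j$ of $S'$,
$$\Big|\sigma\frac{U(n)-U(n')}{k}-b(n)b(n')\Big|\le\kappa^2|k|.$$
Indeed, the first term is within $\kappa^2|k|$ of both $b(n)^2$ and $b(n')^2$, and $b(n)b(n')$ lies between these two numbers. Compare the kernels of $\sigma[U,\mathcal A]$ and $b\mathcal Kb$, using $\sum_k|k|e^{-\mu|k|}\le C\mu^{-2}$. This gives
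$$\langle\mathcal Kbv,bv\rangle\le CY^2+\|bv\|^2+C\kappa^2\mu^{-2}\|v\|^2\le CY^2,\tag{12}$$
where the last step uses $b^2\le\kappa\le\mu^2$ and (11).

Let $H_j$ be the part of $H_0$ in direction $e_j$. Then
$$\mathcal K^{-1}=\frac{H_j+2\cosh\mu-2}{2\sinh\mu}\le\mu^{-1}(H_0+\mu^2).$$
By (12) and the Cauchy–Schwarz inequality, every $y\in\ell^2$ satisfies
$$|\langle bv,y\rangle|^2\le CY^2\mu^{-1}\big(\mathcal E(y)+\mu^2\|y\|^2\big).\tag{13}$$

**Step 4: conclusion.** Put $\theta=(1+|U|/\mu^2)^{-1}$, $y=\theta^2v$ and $X=\mu\|\theta v\|$. We have $|U|\theta\le\mu^2$. Also $|\nabla\log\theta|\le C\mu$ on $S'$, so $\Gamma(\theta^2)\le C\mu^2\theta^4$ on the support of $v$. Hence (5) and (11) give
$$\mathcal E(y)+\mu^2\|y\|^2\le CX^2+X\mu^{-1}\|Pv\|\le C(X^2+XY).$$
On the other hand, $\langle bv,y\rangle^2\ge(\nu/2)\|\theta v\|^4=X^4/(2\mu)$. So (13) yields $X^4\le CY^2(X^2+XY)$, and thus $X\le CY$. Since $\theta\ge c$ and $v=u$ on $S$, this proves (10). ∎

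## 4. The basic weighted inequality

Call $\phi$ *admissible* if it is bounded, nonnegative and locally Lipschitz, vanishes on $\{U\le0\}$, and satisfies $q(\nabla\phi)\le U_+$ a.e. Put
$$B=\{n:\ Q_n\cap\{U\le0\}\ne\emptyset\}.$$

**Proposition 6.** Assume (8). Let $\phi$ be admissible, $\operatorname{Re}\zeta\le\kappa$, $u,Uu\in\ell^2$, and $g=(H_0+U-\zeta)u$. There is $\chi:\mathbb Z^d\to[0,1]$, equal to $1$ off $B$, such that $f=\chi e^{\overline\phi}|u|$ satisfies
$$\mathcal T_\phi(f)+\sum_{n\notin B}\big(U-\operatorname{Re}\zeta-\overline{q(\nabla\phi)}\big)f^2\le\sum_ne^{2\overline\phi}|u||g|+C_d\big(\kappa\|u\|^2+\kappa^{-1}\|g\|^2\big).$$

*Proof.* Put $W=U-\operatorname{Re}\zeta$ and $P=H_0+W$. Since $P$ is symmetric, $\|Pu\|\le\|g\|$. Let $\eta=W/\lambda$, $A_0=2+\sqrt d$, and
$$\chi=\min\big(1,(\eta+A_0+1)_+\big).$$
From (8) we get $\kappa\le\lambda\le2$, $|\nabla\lambda|\le\lambda^{3/2}$ and $|\nabla\eta|\le\lambda^{1/2}(1+|\eta|)$. In particular, $\log\lambda$ and $\log(1+|\eta|)$ are $\sqrt2$-Lipschitz.

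If $\chi$ differs at the two ends of an edge $\{n,n'\}$, the segment $[n,n']$ contains a point with $|\eta|\le A_0+1$. Then $|\eta|\le A=A(d)$ on the whole segment, and $|\chi(n)-\chi(n')|^2\le C\lambda(n)$. It follows that $W_-\chi^2+\Gamma(\chi)\le C\lambda\mathbf 1_{\{|W|\le A\lambda\}}$. By Lemma 5, applied to $W$,
$$\sum\big(W_-\chi^2+\Gamma(\chi)\big)|u|^2\le C\big(\kappa\|u\|^2+\kappa^{-1}\|g\|^2\big).\tag{14}$$

If $\chi(n)<1$, then $U(n)<-(1+\sqrt d)\kappa$, so $U<0$ on $Q_n$ and on the cubes of the neighbours of $n$. Thus $\chi=1$ off $B$. Moreover, on every edge either $\chi=1$ at both ends or $a:=e^{\overline\phi}=1$ at both ends. Apply (4) to the pairs $(a,\chi u)$ and $(a\chi,u)$ and subtract:
$$\begin{aligned}\operatorname{Re}\langle P\chi u,a^2\chi u\rangle&=\operatorname{Re}\langle g,a^2\chi^2u\rangle+\sum_{\{n,n'\}}(\chi(n)-\chi(n'))^2\operatorname{Re}\big(u(n)u(n')^*\big)\\&\le\sum a^2|u||g|+\sum\Gamma(\chi)|u|^2.\end{aligned}$$
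By Lemma 4, the left side is at least $\mathcal T_\phi(f)+\sum_n(W-\overline{q(\nabla\phi)})f^2$.

For $n\in B$ we have $|\nabla\phi|^2\le q(\nabla\phi)\le\sqrt d\,\kappa$ on $Q_n$, and $\phi$ vanishes somewhere in $Q_n$. Hence $a(n)\le C$. The terms with $n\in B$ therefore sum to at least $-C\sum(W_-\chi^2+\kappa)|u|^2$. Now use (14). ∎

**Proof of Theorem 2.** We may assume $u\neq0$, so that $\mathcal G_{E'}\ne\emptyset$. Take
$$U(y)=\frac{\tau^2}{h^2}(V(\tau y)-E'),\qquad\zeta=-\frac{\tau^2}{h^2}(E'-E),\qquad\kappa=\frac{\tau^2}{h^2}\omega,\qquad\phi(y)=\frac{\min(d_{E'}(\tau y),t)}{h}.$$
Then (8) holds, $g=0$, and $\phi$ is admissible by (6). Taylor's formula and $\int_{Q_0}|s|^2ds=d/12$ give $\overline U\le U-\zeta$. Off $B$ we have $\overline{q(\nabla\phi)}\le\overline U$, so every term on the left in Proposition 6 is nonnegative.

If $\tau n\in\Omega_t$, then $n\notin B$ and $\phi=t/h$ on $Q_n$. The corresponding term equals $(\tau/h)^2(V-E)e^{2t/h}|u|^2$. Summing these terms gives (3). ∎

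## 5. Proof of Theorem 1

**The function $m$.** Since $V$ is bounded,
$$c(V-E)_+^{1/2}|v|\le L(x,v)\le(V-E)_+^{1/2}|v|.$$
As $\nabla V$ is bounded, integrating the lower bound along curves gives $d_E\ge c(V-E)_+^{3/2}$. Hence $m\le C$. Clearly $m\ge\min(1,V-E)$ and $\inf m\le1$.

At a regular energy, following $-\nabla V$ down to the well gives $d_E\le C(V-E)^{3/2}$ on $\{0\le V-E\le c_1\}$. So $m\ge c$ in that case, as claimed in §1.

**Lattice units.** Put $N=d+2$, $U(y)=V(hy)-E$ and $\rho(y)=d_E(hy)$, and regard $m$ and $w$ as functions of $y$. Then $|\partial^\alpha U|\le Ch^{|\alpha|}$ for $|\alpha|\le N$. Also $\rho$ varies by at most $L_0h$ on each cube, for a constant $L_0$. Set
$$\gamma(s)=(s+h)^{-2/3}e^{-s},\qquad p=\overline{U_+},\qquad\tilde p=\overline{(1+\gamma(\rho))U_+},\qquad B'=B\cup\{n:\rho(n)\le h\}.$$

Off $B$, the difference $p-U$ is $O(h^2)$. In a degenerate well this need not be small compared with $U$. The next lemma absorbs it into the kinetic term.

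**Lemma 7.** There is a constant $C_1$ such that the following holds for small $h$. Let $\phi$ be admissible and $0\le f\in\ell^2$. Write $\mathcal T=\mathcal T_\phi(f)$, $\Pi=\sum_{n\notin B}pf^2$ and $\tilde\Pi=\sum_{n\notin B}\tilde pf^2$. Then:

(a) $h^{N-1}\|f\|^2\le C_1(\mathcal T+\Pi+\|f\|_B^2)$;

(b) $\sum_{n\notin B}(p-U)f^2\le\frac12\mathcal T+C_1h(\Pi+\|f\|_B^2)$;

(c) $U\le C_1(p+h^N)$ off $B$, and $\sum_nmf^2\le C_1(\mathcal T+\tilde\Pi+\|f\|_{B'}^2)$.

*Proof.* For an edge $e=\{n,n'\}$, let $T_e\geq0$ be the square root of its term in $\mathcal T$. By (7), $0\le\sqrt{c_{nn'}}-1\le p(n)$. Hence
$$|f(n)-f(n')|\le T_e+p(n)f(n)+p(n')f(n').\tag{15}$$
Since $p$ is bounded, $\mathcal E(f)\le C(\mathcal T+\Pi+\|f\|_B^2)$.

(a) If $\operatorname{dist}(n,\{U\le0\})\ge R/h+\sqrt d$, then $n\notin B$ and $p(n)\ge c_0$ by (H). Any other $n$ can be joined to some $n_*\in B$ by a simple lattice path with at most $C/h$ edges. For such $n$,
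$$f(n)^2\le2f(n_*)^2+\frac Ch\sum_{\{k,k'\}\in\text{path}}|f(k)-f(k')|^2.$$
Each vertex or edge is used by at most $Ch^{-d}$ of these paths. Summing gives
$$\|f\|^2\le C\Pi+Ch^{-d}\|f\|_B^2+Ch^{-d-1}\mathcal E(f).$$
This proves (a), since $N-1=d+1$.

(b) Put $s(n)=\overline{|U|}(n)+h^N$. Within distance $1+\sqrt d$ of $n$, the function $U$ differs from its Taylor polynomial of degree $N-1$ by $O(h^N)$ in the $C^N$ norm. All norms on polynomials of degree less than $N$ are equivalent, so
$$|\partial^\alpha U(y)|\le Cs(n)\qquad(|\alpha|<N,\ |y-n|\le1+\sqrt d).\tag{16}$$

On polynomials, cell averaging acts as $\prod_j\frac{\sinh(\partial_j/2)}{\partial_j/2}$. This series equals $1+\sum_j\partial_jR_j(\partial)$ for some power series $R_j$ with $R_j(0)=0$. Let $P_j(\partial)$ be the truncation of $R_j(\partial)\,\partial_j/(1-e^{-\partial_j})$ at degree $N-2$, and put $F_j=P_j(\partial)U$. The Euler–Maclaurin formula
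$$\overline U(n)-U(n)=\sum_j\big(F_j(n)-F_j(n-e_j)\big)+O(h^N)\tag{17}$$
is exact for polynomials of degree less than $N$. It therefore holds for $U$ by Taylor's theorem.

Let $n'=n+e_j$. From $P_j(0)=0$ and (16),
$$|F_j(n)|\le C\min(h,s(n),s(n')),\qquad p(n)+p(n')\le C\min(s(n),s(n')).$$
Together with (15), these bounds give
$$|F_j(n)|\,|f(n)^2-f(n')^2|\le\tfrac14T_e^2+Ch\big(s(n)f(n)^2+s(n')f(n')^2\big).$$
Multiply (17) by $f(n)^2$ and sum by parts. Since $s=p+h^N$ off $B$ and $s\le C$ on $B$,
$$\sum_n(\overline U-U)f^2\le\tfrac14\mathcal T+Ch(\Pi+\|f\|_B^2)+Ch^N\|f\|^2.$$
Now $\overline U=p$ off $B$, and $|\overline U-U|\le Ch^2$ on $B$. Bounding the last term by (a) proves (b) for small $h$.

(c) The first claim is (16) with $\alpha=0$. If $n\notin B'$ and $y\in Q_n$, then $\rho(y)+h\le C\rho(n)$. Therefore $1+\rho(n)^{-2/3}\le C(1+\gamma(\rho(y)))$. Using $\rho(n)>h$, we obtain
$$m(n)\le C(p(n)+h^N)(1+\rho(n)^{-2/3})\le C(\tilde p(n)+h^{N-1}).$$
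The second claim now follows from (a), $\Pi\le\tilde\Pi$, and $m\le C$ on $B'$. ∎

**The weight.** We shrink the exact distance by a relative amount of order $h$, as is done in [GMR], and by slightly more near the well. Put $\Lambda=(C_0+1)C_1$, $K=C_1+\Lambda$, and
$$\Phi(s)=\int_0^s\big(1-C_1h-\Lambda h(1+\gamma(r))\big)\,dr.$$
For small $h$ we have $\frac12\le\Phi'\le1$, because $h\gamma\le h^{1/3}$. Also $\Phi(s)/h=s/h-Ks+O(1)$, because $\int_0^\infty\gamma\le C$.

For $t\ge0$, let $\phi=\phi_t=\Phi(\min(\rho,t))/h$. By (6), $\phi$ is admissible and
$$\overline{q(\nabla\phi)}\le\overline{\Phi'(\rho)U_+}=p-C_1hp-\Lambda h\tilde p.$$
The right side is at least $p/2$. The left side vanishes on $Z_t=\{n:\rho\ge t\text{ on }Q_n\}$. Thus
$$U-\overline{q(\nabla\phi)}\ge(U-p)+C_1hp+\Lambda h\tilde p+\tfrac12p\,\mathbf 1_{Z_t}.\tag{18}$$

**The estimate.** Apply Proposition 6 with $\zeta=z-E$ and with $\kappa$ a sufficiently large fixed multiple of $h$. Write
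$$g=(H_h-z)u,\qquad J=\sum e^{2\overline\phi}|u||g|,\qquad Y^2=h\|u\|^2+h^{-1}\|g\|^2.$$
On $B'$ we have $\overline\phi\le C$, so $h\|f\|_{B'}^2\le CY^2$. By (18), Lemma 7(b) and $\operatorname{Re}\zeta\le C_0hm$,
$$\tfrac12\mathcal T+\Lambda h\tilde\Pi-C_0h\sum mf^2+\tfrac12\sum_{Z_t\setminus B}pf^2\le J+CY^2.$$
Take $h$ so small that $\Lambda h\le\frac12$. Lemma 7(c) and the choice of $\Lambda$ give
$$C_1h(\mathcal T+\tilde\Pi)+\tfrac12\sum_{Z_t\setminus B}pf^2\le J+CY^2.$$
Now use parts (a) and (c) of Lemma 7 again. Off $B$ we have $f=e^{\overline\phi}|u|$. On $B$ we have $m\le C$, $U_+\le Ch$ and $\overline\phi\le C$. Hence
$$h\|m^{1/2}e^{\overline\phi}u\|^2+\sum_{Z_t}U_+e^{2\overline\phi}|u|^2\le C(J+Y^2).$$

We have $J\le\|m^{1/2}e^{\overline\phi}u\|\,\|m^{-1/2}e^{\overline\phi}g\|$. The first factor is finite, since $\phi$ is bounded, and can be absorbed into the left side. Using $e^{\overline\phi}\le Cw$ and $m^{-1/2}w\ge c$, we conclude that, uniformly in $t$,
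$$\|m^{1/2}e^{\overline{\phi_t}}u\|+h^{-1/2}\|U_+^{1/2}e^{\overline{\phi_t}}u\|_{Z_t}\le C\|u\|+Ch^{-1}\|m^{-1/2}wg\|.$$

Letting $t\to\infty$ bounds $\|m^{1/2}wu\|$. The lattice points of a shell $\{t\le\rho\le t+h\}$ lie in $Z_{t'}$ with $t'=(t-L_0h)_+$, and there $w\le Ce^{\overline{\phi_{t'}}}$. This proves (1) with $\|u\|$ in place of $\|u\|_{\{|U|\le\delta\}}$.

**Localization of the right side.** Let $\vartheta:\mathbb R\to[0,1]$ be Lipschitz, equal to $0$ on $(-\infty,-\delta/2]$ and to $1$ on $[-\delta/4,\infty)$. Put $\vartheta_1=\vartheta(U)$ and $\vartheta_2=\vartheta(U-\delta)$. For small $h$,
$$\|[H_0,\vartheta_i]u\|\le Ch\|u\|_{\{|U|\le\delta\}}\qquad(i=1,2).$$
Moreover, $[H_0,\vartheta_1]u$ is supported in $\{U\le0\}$, where $m=w=1$.

On the support of $\vartheta_2$ we have $U-\operatorname{Re}\zeta\ge\delta/4$, so $\frac\delta4\|\vartheta_2u\|\le\|(H_h-z)\vartheta_2u\|$. Therefore
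$$\|\vartheta_1u\|\le\|u\|_{\{|U|\le\delta\}}+\|\vartheta_2u\|\le C\|u\|_{\{|U|\le\delta\}}+C\|g\|.$$
Applying the estimate already proved to $\vartheta_1u$ gives (1). ∎

## 6. Sharpness

Throughout this section $\tau=h$.

### 6.1 The left side of (1), the bound (3), and the range of $z$

Let $S(x)=\sqrt{1+|x|^2}-1$, $u_h=e^{-S/h}$, and
$$V_h(x)=\sum_{j,\pm}\big(e^{(S(x)-S(x\pm he_j))/h}-1\big).$$
With this potential, $H_hu_h=0$ exactly, and $\|u_h\|\le Ch^{-d/4}$.

Put $W=q(\nabla S)\asymp\min(1,|x|^2)$. Taylor expansion gives, uniformly in $x$,
$$V_h=(1+O(h))W-dh+O(h^2),\qquad\frac1W=\frac1{2S}+O(1).$$
The potentials $V_h$ depend on $h$, but they are bounded in $C_b^\infty$ and satisfy (H) uniformly at the energies used below. So Theorems 1 and 2 apply to them with uniform constants.

Let $a\in\{0,d\}$, and let $E=(a-d)h+O(h^2)$ with $\mathcal G_E\ne\emptyset$. Where $S\ge dh$ we have
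$$V_h-E\ge\Big(1-\frac{ah}{2S}-Ch\Big)W>0.$$
Define $F=0$ on $[0,dh]$ and $F'(s)=(1-\frac{ah}{2s}-Ch)^{1/2}$ for $s>dh$. Then $F(S)$ vanishes on $\mathcal G_E$, and $q(\nabla(F\circ S))\le(V_h-E)_+$. Integrating along curves gives $d_E\ge F(S)$.

Since $\sqrt{1-x}\ge1-x/2-x^2$ on $[0,1]$, it follows that
$$d_E\ge S-\tfrac{ah}4\log(1/h)-Ch\qquad\text{on }\mathcal R=\{1\le S\le2\}.$$
The set $\mathcal R$ contains $\asymp h^{-d}$ lattice points, so
$$\|e^{d_E/h}u_h\|_{\mathcal R}\ge c\,h^{(a-d)/4}\|u_h\|.\tag{19}$$

First take $a=d$, which covers both $E=0$ and the shifted energy of Theorem 2. Then (19) shows that the first term in (1) is at least $c\|u_h\|$. The set $\mathcal R$ is covered by $O(1/h)$ shells $\{t\le d_E\le t+h\}$, so one of them carries weighted norm at least $ch^{1/2}\|u_h\|$. Thus the second term in (1) is also at least $c\|u_h\|$, and the factor $\omega\asymp h$ in (3) is optimal. This holds in every dimension.

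Next take $a=0$, $E=V_h(0)$ and $z=0\le E+(d+1)h$. Then (19) shows a loss of $h^{-d/4}$. So Theorem 1 becomes false if the factor $\inf m$ is deleted from the condition on $z$.

### 6.2 The factor $h^{-1}$ in (1)

Take $V=\tanh x_1$, $z=E=0$ and $\delta<1$. For $x_1>0$, the distance
$$d_E=\int_0^{x_1}\operatorname{arcosh}\big(1+\tfrac12\tanh s\big)\,ds$$
is smooth and solves $q(\nabla d_E)=V$. Let $u=\psi e^{-d_E/h}$ with $0\ne\psi\in C_c^\infty(\{V>\delta\})$. Taylor expansion gives $\|e^{d_E/h}H_hu\|\le Ch\|\psi\|$.

The first term on the right of (1) vanishes, while the left side is at least $c\|\psi\|$. Hence $h^{-1}$ cannot be replaced by $o(h^{-1})$.

### 6.3 The regularity in Theorem 2

Let $d=1$ and $\beta=1+\alpha\in(1,2)$. Take a bounded $V\in C^{1,\alpha}$ with $V=|x|^\beta$ for $|x|\le1$ and $V\ge1$ elsewhere. Put $r=h^{2/(2+\beta)}$, so that $r^\beta=(h/r)^2$.

A trial function of width $r$ shows that, for small $h$, there is a positive normalized ground state $u$ with energy $0<E\le Ar^\beta$, where $A$ is a constant. Let $r_1=(2A)^{1/\beta}r$. Since $\sum Vu^2\le E$, at least half of the mass lies in $[-r_1,r_1]$. So $u(x_0)^2\ge ch/r$ at some lattice point $x_0$ of that interval.

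Let $x_1$ be a lattice point nearest to $4r_1$. On $[x_0,x_1]$ we have $V-E\le2\cosh(A'h/r)-2$ for a constant $A'$. The discrete maximum principle gives, on that interval,
$$u(x)\ge u(x_0)\frac{\sinh(A'(x_1-x)/r)}{\sinh(A'(x_1-x_0)/r)}.$$
Thus $u\ge c\,u(x_0)$ on $[2r_1,3r_1]$, and
$$\sum_{2r_1\le x\le3r_1}(V-E)u^2\ge cr^\beta=c\,h^{2\beta/(2+\beta)}\gg h.$$
These points lie in $\Omega_t$ for all sufficiently small $t>0$, even if a shift $E'-E=O(h)$ is allowed. So (3), with $O(h)$ in place of $C_d\,\omega$, fails for this potential.
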